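\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\mathfrak a}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\YY}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DI}{\Delta_D^{-1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

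\begin{document}
\title{\textbf{The Free-Boundary Problem in Compressible Resistive Magnetohydrodynamics: Well-posedness at the Sharp Magnetic Regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Hadamard local well-posedness of the free-boundary problem for three-dimensional compressible inviscid resistive MHD under the Rayleigh--Taylor sign condition. The velocity, the pressure and the free surface belong to $H^3$, the magnetic field belongs to $H^\sigma$ with $\sigma>5/2$, and no derivative is lost. The earlier theorem of J.~Zhang asks for $H^4$ velocity and pressure and an $H^5$ magnetic field. The exponent $5/2$ is sharp: at $\sigma=5/2$ the boundary converts magnetic diffusion into sound of very high frequency, and the $H^3$ norm inflates. We also show that the Dirichlet condition on the magnetic field does not propagate the constraint $\dive B=0$. The theorem is therefore proved for two determined systems that contain the constrained one, and in the second of them the constraint holds exactly.
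\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A barotropic inviscid plasma with magnetic diffusion, filling a moving region of $\R^3$, is described by
\begin{equation}\label{MHD}
\begin{cases}
\rho D_tu+\nb p=\curl B\times B,\\
D_t\rho+\rho\dive u=0,\\
D_tB-\Delta B=B\cdot\nb u-B\dive u,\\
\dive B=0.
\end{cases}
\end{equation}
Here $u,\rho,B$ are the velocity, the density and the magnetic field, and $D_t=\p_t+u\cdot\nb$. The resistivity is normalized to $1$. The pressure $p(\rho)$ is smooth, $p'>0$, and $p(\bar\rho)=0$ for some $\bar\rho>0$, which is the case of a liquid.

\subsection{Initial and boundary conditions and constraints}
The boundary is transported by $u$, and on it
\begin{equation}\label{BC}
p=0,\qquad B=0.
\end{equation}
We assume the Rayleigh--Taylor condition $-\nb_np>0$ at $t=0$, where $n$ is the outer unit normal. By \eqref{BC}, it makes no difference to use the total pressure $p+|B|^2/2$ in this condition.

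The function $\dive B$ solves a scalar heat equation. No boundary condition is left for it, because the three Dirichlet conditions already determine $B$. Theorem \ref{T3} shows that \eqref{MHD}--\eqref{BC} is indeed overdetermined. There are two natural ways to obtain a determined problem, and we treat both.
\begin{itemize}
\item[(D)] Delete the equation $\dive B=0$. The approximate solutions of \cite{Z} are built for this system.
\item[(S)] Keep $\dive B=0$ and add a Lagrange multiplier $\nb\phi$ to the left side of the induction equation.
\end{itemize}
Every solution of \eqref{MHD}--\eqref{BC} solves both (D) and (S). That one cannot prescribe all three components of a solenoidal diffusing field is familiar in computational MHD \cite{VSJ}, and so is the use of a multiplier \cite{BDV}.

\subsection{History and background}
\subsubsection*{Free-boundary Euler equations}
Local existence for a compressible liquid was proved by Lindblad \cite{L} and Trakhinin \cite{Tr} by Nash--Moser iteration. Constructions based on energy estimates are given in \cite{CHS,GLL,LZ,WZZ}. The lowest regularity we know of is that of T.~Luo and R.~Zhang \cite{LRZ}. They obtain Hadamard well-posedness for $s>3$, with the velocity and the surface in $H^s$, the enthalpy in $H^{s+1/2}$ and $\dive u\in H^{s-1/2}$. The additional half derivative keeps the material derivative of the Taylor coefficient bounded.

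\subsubsection*{Free-boundary MHD equations}
For incompressible ideal MHD there is a Hadamard theory at low regularity, due to Ifrim--Pineau--Tataru--Taylor \cite{IPTT} and Hao--Yang \cite{HY}. Wang--Xin \cite{WX} studied an incompressible resistive plasma--vacuum interface. Trakhinin--Wang \cite{TW} solved the compressible ideal problem in anisotropic spaces, with a loss of derivatives.

For \eqref{MHD}--\eqref{BC}, J.~Zhang proved a priori estimates in \cite{Z0}. His local well-posedness theorem \cite[Theorem 1.1]{Z} is the closest earlier result. It concerns a flat periodic layer, with $u_0,p_0\in H^4$, $B_0\in H^5$ and compatibility conditions up to order five.

\subsection{Reformulation in Lagrangian coordinates}
Let $\Omega$ be either a smooth bounded domain of $\R^3$ or the layer $\T^2\times(0,1)$, where $\T=\R/2\pi\mathbb Z$. Put $\Gamma=\p\Omega$. Let $\eta(t,\cdot):\Omega\to\R^3$ be the flow map; in the layer, $\eta-\mathrm{Id}$ is periodic and its norm is meant by the norm of $\eta$. Put $J=\det\p\eta$ and $a=(\p\eta)^{-1}$. From now on
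\[
\nb_i=a^\mu_i\p_\mu,\qquad \nb_{ij}=\nb_i\nb_j,\qquad dx=J\,dy,
\]
and $\dive,\curl,\Delta$ are formed with $\nb$. The normal $n$ and the measure $dS$ are those of $\eta(t,\Gamma)$, pulled back to $\Gamma$.

We use the enthalpy $h=\int_{\bar\rho}^\rho p'(r)r^{-1}dr$, and regard $\rho$ and $c^2=p'(\rho)$ as smooth positive functions of $h\in\R$. Only their values near the range of $h_0$ matter. With $v=u\circ\eta$ and $b=B\circ\eta$, the problem becomes
\begin{equation}\label{sys}
\begin{cases}
\eta_t=v,\qquad v_t+\nb h=F:=\rho^{-1}\curl b\times b&\text{in }\Omega,\\
h_t+c^2\dive v=0&\text{in }\Omega,\\
b_t-\Delta b+\nb\phi=b\cdot\nb v-b\dive v&\text{in }\Omega,\\
h=0,\qquad b=0&\text{on }\Gamma.
\end{cases}
\end{equation}
In model (D) we set $\phi=0$. In model (S) we add $\dive b=0$, and $\nb\phi$ is the gradient part of $\Delta b$ in the Helmholtz decomposition. The Taylor coefficient is $\ta=-\nb_nh$.

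Fix $\sigma\in(5/2,3]$. We call $(\eta_0,v_0,h_0,b_0)$ \emph{admissible of size $M_0$} if $J_0>0$, $\ta_0>0$,
\[
\|\eta_0\|_3+|n_0|_2+\|v_0\|_3+\|h_0\|_3+\|b_0\|_\sigma+\|1/J_0\|_{L^\infty}+|1/\ta_0|_{L^\infty}\le M_0,
\]
$\dive b_0=0$ in case (S), and on $\Gamma$
\begin{equation}\label{cc}
h_0=\dive v_0=\Delta h_0+\nb_iv_0^j\nb_jv_0^i+\bar\rho^{-1}|\curl b_0|^2=0,\qquad b_0=\Delta b_0-\nb\phi_0=0.
\end{equation}
These are the conditions $h=h_t=h_{tt}=0$ and $b=b_t=0$ at $t=0$. The requirement $n_0\in H^2(\Gamma)$ says that the initial surface is of class $H^3$.

\begin{thm}[Well-posedness]\label{T1}
Let $5/2<\sigma\le3$, and consider either (D) or (S). For every $M_0$ there are $T,C_0>0$ such that all admissible data of size $M_0$ launch a solution of \eqref{sys} with
\begin{equation}\label{class}
\eta,v,h\in C([0,T];H^3(\Omega)),\qquad b\in C([0,T];H^\sigma(\Omega)),\qquad n\in C([0,T];H^2(\Gamma)).
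\end{equation}
At each time the solution is admissible of size $C_0$, and $\|b\|_{L^2H^3}+\|F\|_{L^1H^3}\le C_0$. It is unique among solutions with $v,h\in L^\infty H^3$, $b\in L^\infty H^\sigma$ and $\inf J>0$. It depends continuously on $(\eta_0,v_0,h_0,b_0,n_0)$ in the spaces \eqref{class}.
\end{thm}

\begin{thm}[Sharpness]\label{T2}
Let $\Omega$ be the layer, and consider either model. There are smooth admissible data $(\mathrm{Id},0,h_0,b_0)$ and $(\mathrm{Id},0,h_0,b_0^k)$ with $b_0^k\to b_0$ in $H^{5/2}$, and times $t_k\to0$, such that the corresponding solutions satisfy $\dive b^k=0$, $\nb\phi^k=0$ and
\[
\|v^k(t_k)\|_3+\|h^k(t_k)\|_3\to\infty .
\]
\end{thm}

\begin{thm}[The constraint]\label{T3}
Let $\Omega$ be the layer. There are smooth data with $\eta_0=\mathrm{Id}$, $\dive b_0=0$ and $\ta_0>0$, compatible to all orders, for which the solution of (D) has $\dive b\neq0$ at arbitrarily small positive times. For these data, \eqref{MHD}--\eqref{BC} has no solution in the uniqueness class of Theorem \ref{T1} on any time interval.
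\end{thm}

\begin{rmk}~
\begin{enumerate}
\item The data of \cite[Theorem 1.1]{Z} are admissible for both models. Theorem \ref{T1} lowers $H^4\times H^4\times H^5$ to $H^3\times H^3\times H^{5/2+}$. It needs compatibility only to order two for $h$ and order one for $b$. It also allows curved initial surfaces and gives continuous dependence.
\item By Theorem \ref{T3}, the equation $\dive b=0$ in the statement of \cite[Theorem 1.1]{Z} cannot hold for all the data allowed there. Whenever \eqref{MHD}--\eqref{BC} has a solution, it is the one given by Theorem \ref{T1}. This happens, for instance, for data independent of $y_2$ with $\eta_0=\mathrm{Id}$, $v_0\cdot e_2=0$ and $b_0\parallel e_2$, since uniqueness preserves this symmetry.
\item The optimality that we prove concerns $\sigma$, with the fluid variables in $H^3$. We do not discuss other indices for the fluid variables, or the propagation of higher regularity. The lifespan depends on the resistivity.
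\end{enumerate}
\end{rmk}

\noindent\textbf{List of Notations:}
\begin{itemize}
\item $\|\cdot\|_s$ and $|\cdot|_s$ are the norms of $H^s(\Omega)$ and $H^s(\Gamma)$. Double and single bars distinguish $\Omega$ from $\Gamma$ in mixed norms too. Time ranges over $[0,T]$, $\Sigma=(0,T)\times\Gamma$, and $\la f,g\ra=\int_\Gamma fg\,dS$.
\item $\gamma^{ij}=\delta^{ij}-n^in^j$, $\delta_i=\gamma_i^j\nb_j$, $\Delta_\Gamma=\delta_i\delta_i$, $\Pi_{ij}=\delta_in_j$, and $\kappa=\Pi_{ii}$ is the mean curvature.
\item A dot over an operator denotes its time derivative. For example, $\dot\nb_i=-\nb_i\eta_t^k\,\nb_k$.
\item $f*g$ is a bilinear expression whose coefficients are constants or polynomials in $n$.
\item $C_0$ depends only on $M_0,\sigma,\Omega$ and the pressure law. $C_M$ may also depend on a parameter $M$, and $\theta>0$ depends only on $\sigma$. All three may change from line to line. The time $T$ is always small in terms of $M_0$ and $M$.
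\end{itemize}

\subsection{Strategy of the proof}
\subsubsection*{Magnetic field and Lorentz force}
As observed in \cite{Z}, the Lorentz force vanishes on $\Gamma$, so that a Dirichlet estimate makes it smoother than the flow map seems to allow. We get $F\in L^1H^3$ as soon as $\sigma>2$. The threshold $5/2$ comes from the boundary. There $\Delta h$ contains $-\bar\rho^{-1}|\curl b|^2$. Since $\Delta h$ solves a wave equation, it stays in $H^1$ only if this trace has one time derivative in $L^2(\Sigma)$. The heat flow gives $|\nb b_t|_0^2\lesssim t^{\sigma-7/2}$, which is integrable exactly when $\sigma>5/2$. No higher time derivative of $b$ is estimated.

\subsubsection*{Pressure and free surface}
The wave equation is handled by the Rellich multiplier, in the manner of Lasiecka--Lions--Triggiani \cite{LLT}. This also gives $\ta$ half a derivative more than the trace theorem does. The surface is controlled through its mean curvature, following Shatah--Zeng \cite{SZ} and Wang--Zhang--Zhao \cite{WZZ}. The function $\ta_t$ is still not known to be bounded. We therefore use an energy with weights $\ta^{\pm1/2}$ and a correction term, modelled on the energies for wave equations with Zygmund coefficients of Tarama \cite{Ta} and Colombini--Del Santo--Fanelli--M\'etivier \cite{CDFM}.

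\subsubsection*{Approximation}
We add to the momentum equation the gradient of a harmonic function, chosen to damp the surface waves. It has neither divergence nor curl, so the compatibility conditions are unchanged and the data need no regularization.

\section{Preliminary Lemmas}
In this section $\|\eta\|_3+\|1/J\|_{L^\infty}\le K$, and constants depend on $K$. Thus $a\in H^2(\Omega)$ and $n\in H^{3/2}(\Gamma)$. We use freely that $H^2(\Omega)$ multiplies $H^s(\Omega)$ for $0\le s\le2$, and that $H^{3/2}(\Gamma)$ multiplies $H^s(\Gamma)$ for $|s|\le3/2$. We also use $H^s\cdot H^t\subset H^{s+t-d/2}$ in dimension $d$, for $s,t<d/2$ and $s+t>0$.

\subsection{Elliptic estimates}
Let $\DI$ solve the Dirichlet problem and let $\HH$ be the harmonic extension. Define
\[
\NN=\nb_n\HH,\qquad\Lambda=1+\NN,\qquad\KK=\nb_n\DI,\qquad\la\TT X,\varphi\ra=\int_\Omega X\cdot\nb\HH\varphi\,dx .
\]
By Green's formula, $\KK=\HH^*$, the operator $\Lambda\ge1$ is self-adjoint, and
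\begin{equation}\label{green}
\nb_nf=\NN f+\KK\Delta f,\qquad \TT X=n\cdot X-\KK\dive X,\qquad\TT\nb f=\NN f .
\end{equation}

\begin{lem}\label{ell}
(a) The maps $\Delta:H^s\cap H^1_0\to H^{s-2}$ $(1\le s\le3)$, $\Lambda:H^s\to H^{s-1}$ $(-\frac12\le s\le\frac52)$ and $1-\Delta_\Gamma:H^s\to H^{s-2}$ $(1\le s\le2)$ are isomorphisms. If $b\in H^1_0$, $\dive b=0$ and $\Delta b-\nb\phi\in H^{s-2}$ with $2\le s\le3$, then $\|b\|_s+\|\nb\phi\|_{s-2}\le C\|\Delta b-\nb\phi\|_{s-2}$.

(b) $\HH:H^{s-1/2}\to H^s$ is bounded for $0\le s\le3$. For $0\le s\le1$, so are $\KK:H^s\to H^{s+1/2}$ and $\TT:H^s\to H^{s-1/2}$. Moreover $\KK:L^{3/2}(\Omega)\to L^2(\Gamma)$.

(c) In these operator norms, all the operators are smooth functions of $\eta\in H^3$. In particular their dotted versions have norm at most $C\|\eta_t\|_3$. If $(\eta,\eta_t)$ converges weakly in $H^3$, then the operators and their dotted versions converge in norm, except possibly at the end points of the ranges.
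\end{lem}
\begin{proof}
For smooth $\eta$, part (a) is classical. The $H^1$ energy estimates depend only on $K$. For the Stokes system this uses the Piola transform $J^{-1}\p\eta$, which is a multiplier of $H^1_0$. Higher estimates follow by freezing coefficients. Indeed, if $m\in H^2$, $s\in\{0,1,2\}$ and $f$ is supported in a small ball about $y_0$, then
\[
\|(m-m(y_0))f\|_s\le\nu\|f\|_s+C_\nu\|f\|_{\max(s-1/4,0)},
\]
with $\nu>0$ as small as we please. The same holds on $\Gamma$ for $m\in H^{3/2}$. So the constants depend only on $K$, and we may approximate $\eta$ by smooth maps.

The other exponents follow by interpolation and duality. This includes $\HH:L^2(\Gamma)\to H^{1/2}\subset L^3$, whose adjoint is the last claim in (b). Smooth dependence follows from the resolvent identity. At the energy level the operators depend only on $\p\eta\in L^\infty$ and on multipliers of $H^{1/2}(\Gamma)$, and the embeddings into these spaces are compact. Interpolation then gives the last claim in (c).
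\end{proof}

If $f\in H^1$ and $\Delta f\in L^2$, we define $\nb f|_\Gamma=\delta f+n\nb_nf\in H^{-1/2}$ by \eqref{green}. Writing $f=\DI\Delta f+\HH(f|_\Gamma)$ shows that $H^2$ is dense in this class, and that $H^3$ is dense in $\{f\in H^2:\Delta f\in H^1\}$. Hence the product rule and the symmetry of second derivatives remain valid for these traces. We shall use
\begin{equation}\label{geom}
\gamma^{ij}\nb_{ij}f=\Delta_\Gamma f+\kappa\nb_nf,\qquad n=(1-\Delta_\Gamma)^{-1}\big(n+|\Pi|^2n-\delta\kappa\big).
\end{equation}
The second formula is the Codazzi identity, extended to $\eta\in H^3$ by approximation. Since $\Pi\in H^{1/2}\subset L^4$, it gives $|n|_2\le C(1+|\kappa|_1)$.

\begin{lem}\label{comm}
The commutator $[\NN,m]$ maps $H^s\to H^{s-1/2}$ for $0\le s<1$, and $H^s\to H^{1/2}$ for $s>1$, with norm at most $C|m|_{3/2}$. Also $|[\NN,m]f|_{1/2}\le C|m|_{7/4}|f|_{3/4}$.
\end{lem}
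\begin{proof}
Apply \eqref{green} to $\HH m\,\HH f$:
\[
[\NN,m]f=f\NN m-2\KK(\nb\HH m\cdot\nb\HH f).
\]
The first term obeys the bounds for $s\ge1/2$ by the product law. In the second, $\nb\HH m\in L^6$. So the product lies in $L^{3/2}$ if $s=1/2$ and in $L^2$ if $s=1$, and we interpolate. Antisymmetry and duality give $0\le s\le1/2$. The last bound follows from $H^{3/4}\cdot H^{3/4}\subset H^{1/2}$ on $\Gamma$ and $H^{5/4}\cdot H^{1/4}\subset L^2$ in $\Omega$.
\end{proof}

\subsection{A div-curl lemma}
The following quantity takes the place of the normal trace of the velocity:
\[
\pi[v]=\gamma^{ij}\TT\nb_{ij}v .
\]
Put $\DD v=(\dive v,\curl v,\pi[v])$ and $\YY^r=H^{r-1}(\Omega)\times H^{r-1}(\Omega)\times H^{r-5/2}(\Gamma)$. Then $\DD$ and $\dot\DD$ map $H^r$ to $\YY^r$ for $2\le r\le3$.

\begin{lem}\label{hodge}
There is a linear operator $\EE$, bounded from $H^2\times\YY^r$ to $H^r$ for $2\le r\le3$ and smooth in $\eta$, such that $v=\EE(v,\DD v)$ for every $v\in H^2$.
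\end{lem}
\begin{proof}
Put $r'=\min(r+\frac14,3)$. It suffices to write $v=\EE_1\DD v+\EE_2v$ with $\EE_1:\YY^r\to H^r$ and $\EE_2:H^r\to H^{r'}$, and to substitute this formula into itself four times. After subtracting $\DI(\nb\dive v-\curl\curl v)$ we may assume that $v$ is harmonic.

On $\Gamma$, write $\equiv$ for equality modulo $L_1\DD v+L_2v$, where $L_1:\YY^r\to H^{r-5/2}$ and $L_2:H^r\to H^{r'-5/2}$ are bounded. Let $S_{ij}=\nb_iv_j$ and $s=\gamma^{ij}S_{ij}$. By Lemma \ref{comm} and the product law, when $\NN$ or $\delta$ acts on $S$ we may commute it with polynomials in $n$.

Modulo derivatives of $\curl v$ we have $\nb_{ij}v=\nb S_{ij}$. Hence $\Lambda s\equiv\gamma^{ij}\NN S_{ij}\equiv\pi[v]\equiv0$. The symmetry of second derivatives gives $\NN S_{ij}=n^k(\delta_i+n_i\NN)S_{kj}$. Contract this with $n^j$, and use that $S$ is symmetric modulo $\curl v$ and that $n^jS_{ji}=\NN v_i$. We obtain
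\[
\Lambda^2v_i\equiv n^j\NN S_{ij}\equiv(\delta_i+n_i\NN)(\dive v-s)\equiv0 .
\]
Now apply $\HH\Lambda^{-2}$.
\end{proof}

\subsection{A paraproduct}
On $\T^2$, let $1=\sum_NP_N$ be a dyadic decomposition, and let $S_N$ be a smooth projection on frequencies at most $N^{1/2}/16$. Set $T_mf=\sum_N(S_Nm)P_Nf$. On $\Gamma$ we use $\sum_j\tilde\chi_jT_{\tilde\chi_jm}(\chi_jf)$, where $\{\chi_j\}$ is a partition of unity in charts and $\tilde\chi_j\chi_j=\chi_j$.

\begin{lem}\label{para}
We have
\begin{align}
|T_mf|_s&\le C|m|_{L^p}|f|_{s+1/p}&&(2\le p\le\infty,\ s\in\R),\label{P1}\\
|(m-T_m)f|_{s+1/2}&\le C|m|_2|f|_s&&(|s|\le\tfrac12),\label{P2}\\
|(m-T_m)f|_{s+1/4}&\le C|m|_{3/2}|f|_s&&(-\tfrac12\le s\le\tfrac54),\label{P3}\\
|T_{\mu m}f-T_m(\mu f)|_0&\le C|\mu|_{3/2}|m|_{L^4}|f|_0 .\label{P4}
\end{align}
\end{lem}
\begin{proof}
Bernstein's inequality gives $|S_Nm|_{L^\infty}\le CN^{1/p}|m|_{L^p}$, and \eqref{P1} follows.

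In $(m-S_Nm)P_Nf$, consider first the frequencies of $m$ below $N/8$. This part of $m-S_Nm$ is $O(N^{-1/2}|m|_2)$ and $O(N^{-1/4}|m|_{3/2})$ in $L^\infty$, and the product has frequency about $N$. The remaining frequencies form the usual high-low and high-high paraproducts, which obey \eqref{P2} and \eqref{P3}.

The difference in \eqref{P4} equals
\[
\sum_N\big([S_N,\mu]m\big)P_Nf-\sum_N(S_Nm)[P_N,\mu]f .
\]
Since $\mu\in C^{1/2}$, the terms of the second sum are $O(N^{1/4}N^{-1/2})$. The kernel of $[S_N,\mu]$ is bounded in $L^{4/3}$, so $|[S_N,\mu]m|_{L^\infty}\le C|\mu|_{3/2}|m|_{L^4}$. Up to an error $O(N^{-1/4})$, this function has frequencies below $N/4$. Almost orthogonality bounds the first sum.
\end{proof}

\section{A priori estimates of the nonlinear approximation system}
For $0<\ep\le1$, the approximation system is \eqref{sys} with the momentum equation replaced by
\begin{equation}\label{app}
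v_t+\nb h=F+Z,\qquad Z=\ep\nb\HH\Lambda^{-1}\psi,\qquad\psi=\pi[v].
\end{equation}
We have $\dive Z=\curl Z=0$ and $\|Z\|_s\le C\ep|\psi|_{s-1/2}$ for $s=1,2$.

To compute $\pi[Z]$, let $X=\HH\Lambda^{-1}\psi$. By \eqref{green} and $\Delta X=0$,
\[
\pi[\nb X]=-n^in^j\NN\nb_{ij}X=-\NN^3\Lambda^{-1}\psi+\NN[\NN,n^j]\nb_jX+[\NN,n^in^j]\nb_{ij}X .
\]
So Lemma \ref{comm} gives
\begin{equation}\label{damp}
\pi[Z]=-\ep(\Lambda^2+\mathcal R)\psi,\qquad|\mathcal R\psi|_{-1/2}\le C|\psi|_{5/4}.
\end{equation}

The estimates rest on three linear problems, which we study over a given background. A \emph{background of size $M$} is a pair $(u,\bar h)$ with $u(0)=v_0$, $\bar h(0)=h_0$, $\bar h|_\Gamma=0$ and
\[
\mathcal X(u,\bar h):=\|u\|_{L^\infty H^3}+\|u_t\|_{L^\infty H^1}+\|u_t\|_{L^2H^2}+\|\bar h\|_{L^\infty H^3}+\|\bar h_t\|_{L^\infty H^2}\le M .
\]
It determines $\eta=\eta_0+\int_0^tu$, $\rho=\rho(\bar h)$ and $c=c(\bar h)$. For small $T$, the quantities $\|\eta\|_3$, $\|1/J\|_{L^\infty}$ and $\|\bar h\|_{11/4}$ are at most $C_0$. Lemmas \ref{mag}--\ref{bdy} do not use the bounds on $u_t$.

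\subsection{Estimates of the magnetic field}
Let $\GG=J^{-1}\p\eta$ and $b=\GG\tilde b$. Then $\dive b=J^{-1}\p_\mu\tilde b^\mu$. The induction equation with velocity $u$ becomes
\[
\GG\tilde b_t=\beta:=\Delta b-\nb\phi .
\]
Let $\mathbb V=H^1_0$ in case (D), and $\mathbb V=\{\tilde b\in H^1_0:\p_\mu\tilde b^\mu=0\}$ in case (S). Let $\mathbb H$ be the closure of $\mathbb V$ in $L^2$, let $\mathbb P$ be the orthogonal projection on $\mathbb H$, and put $\mathbb D=\mathbb V\cap H^2$. The equation reads
\[
\tilde b_t=A(t)\tilde b,\qquad A=(\mathbb PJ\GG^T\GG)^{-1}\mathbb PJ\GG^T\Delta\GG .
\]
The operator $A\in\mathcal L(\mathbb D,\mathbb H)$ is smooth in $\eta\in H^3$. By Lemma \ref{ell}, it is self-adjoint and negative for the inner product $\int\GG\tilde b\cdot\GG\tilde b'\,dx$, with form domain $\mathbb V$. Put $A_0=A(0)$.

\begin{lem}\label{mag}
Here we allow $\sigma\in(2,3]\setminus\{5/2\}$, and require $\beta(0)|_\Gamma=0$ only if $\sigma>5/2$. The induction equation has a unique solution $b\in CH^\sigma\cap L^2H^3$, and
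\begin{gather}
\beta=\GG\big(e^{tA_0}A_0\tilde b_0+\beta^*\big),\qquad\|\beta^*\|_{L^2H^2}+\|\beta^*\|_{L^\infty H^1}\le C_MT^{1/2},\label{beta}\\
\|b\|_{L^\infty H^\sigma}+\|F\|_{L^\infty H^1}\le C_0,\label{mag1}\\
\|b-b_0\|_{L^\infty H^2}+\|b\|_{L^2H^3}+\|F\|_{L^2H^2}+\|F\|_{L^1H^3}\le C_MT^\theta .\label{mag2}
\end{gather}
On $\Gamma$ we have $\dive F=-\bar\rho^{-1}|\curl b|^2$. If $\sigma>5/2$, the norm of this function in $H^1(\Sigma)$ is at most $C_MT^\theta$.
\end{lem}
\begin{proof}
For $0<s\le1$ with $s\neq\frac12$, the interpolation space $[\mathbb H,\mathbb V]_s$ is $\mathbb H\cap H^s$, with zero trace if $s>\frac12$. See \cite{FM} for case (S). Hence $\beta^0=e^{tA_0}A_0\tilde b_0$ belongs to $CH^{\sigma-2}$, and the spectral theorem gives
\begin{equation}\label{heat}
\|\beta^0(t)\|_s\le C_0t^{-(s+2-\sigma)/2},\qquad\sigma-2\le s\le2 .
\end{equation}
In particular $\beta^0\in L^1H^2\cap L^2H^1$.

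We look for $\tilde b=\tilde b_0+\int_0^t(\beta^0+\beta^*)$, where
\[
\beta^*_t-A_0\beta^*=(A-A_0)(\beta^0+\beta^*)+\dot A\tilde b,\qquad\beta^*(0)=0 .
\]
We have $\|A-A_0\|\le C_Mt$ and $\|\dot A\|\le C_M$ in $\mathcal L(\mathbb D,\mathbb H)$. Thus $(A-A_0)\beta^0$ is bounded in $L^\infty\mathbb H$. Maximal $L^2$ regularity for $A_0$ and a Neumann series give $\beta^*$, with the bound \eqref{beta}. The function $\tilde b_t-A\tilde b$ is constant in time and vanishes initially, so $\tilde b$ is a solution. Uniqueness follows from the $L^2$ energy estimate.

Lemma \ref{ell} gives $\|b\|_s\le C_0\|\beta\|_{s-2}$ for $2\le s\le3$. This proves the bounds on $b$, and those on $F$ in $H^1$ and $H^2$. Next let $j=\curl b$. Then $j\times b$ vanishes on $\Gamma$, and
\[
\Delta(j\times b)=\curl\beta\times b+2\nb_ij\times\nb_ib+j\times\Delta b .
\]
Therefore $\|F\|_3\le C_M(\|b\|_2\|\beta\|_2+\|b\|_3^2)$, which completes \eqref{mag2}.

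The formula for $\dive F$ follows from $\dive(j\times b)=b\cdot\curl j-|j|^2$. Finally let $\sigma>5/2$. Then $\nb b$ is bounded, $|\delta j|_0\le C_0\|b\|_3$, and $j_t=\curl\beta+\nb u*\nb b$ on $\Gamma$. Apply the trace inequality $|\nb f|_0^2\le C_0\|f\|_1\|f\|_2$ to $\beta^0$ and to $\beta^*$. By \eqref{heat} the first gives $C_0t^{\sigma-7/2}$, and so $|\nb\beta|_{L^2(\Sigma)}\le C_MT^\theta$.
\end{proof}

\subsection{Estimates of the pressure}
Consider the wave system
\begin{equation}\label{W}
w_t=c^2w_1+R,\qquad\p_tw_1=\Delta w+R',\qquad w|_\Gamma=g .
\end{equation}
We call a solution \emph{regular} if $(w,w_1)\in C(H^2\times H^1)$. Put
\[
\mathcal B=\|w\|_{L^\infty H^1}+\|w_1\|_{L^\infty L^2}+\|R\|_{L^2H^1}+\|R'\|_{L^1L^2}.
\]

\begin{lem}\label{wave}
(a) Suppose that \eqref{W} holds with $w,w_1\in CH^1$, $\Delta w\in L^2L^2$ and $g\in L^2H^1(\Gamma)$. Then
\begin{equation}\label{rel}
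|\nb_nw|_{L^2(\Sigma)}+|w_1|_{L^2(\Sigma)}\le C_0\big(|\delta g|_{L^2(\Sigma)}+\mathcal B\big).
\end{equation}
(b) Let $(w,w_1)(0)\in H^1\times L^2$, $R\in L^2H^1$, $R'\in L^1L^2$ and $g\in H^1(\Sigma)$, with $g(0)=w(0)|_\Gamma$. There is a unique solution in $C(H^1\times L^2)$ that is a limit of regular solutions whose data converge in these norms. It satisfies
\begin{gather}
\mathcal B+|\nb_nw|_{L^2(\Sigma)}\le C_0\big(\|w(0)\|_1+\|w_1(0)\|_0+\|R\|_{L^2H^1}+\|R'\|_{L^1L^2}+|g|_{H^1(\Sigma)}\big),\label{W1}\\
|g_t|_{L^2(\Sigma)}\le C_0\big(|\delta g|_{L^2(\Sigma)}+\mathcal B\big).\label{W2}
\end{gather}
\end{lem}
\begin{proof}
Let $E=\frac12\int(c^2w_1^2+|\nb w|^2+w^2)dx$. Let $O(\cdot)$ denote terms bounded by $C_ME+C_0E^{1/2}(\|R\|_1+\|R'\|_0)$. By mollifying $n_0$, choose a smooth time-independent field $X$ on $\bar\Omega$ with $X\cdot n\ge1/2$ on $\Sigma$. Integration by parts gives
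\[
\frac d{dt}\int w_1X\cdot\nb w\,dx=\int_\Gamma\Big[\tfrac12X\cdot n\big(|\nb_nw|^2+c^2w_1^2-|\delta w|^2\big)+\nb_nw\,X\cdot\delta w\Big]dS+O(\cdot).
\]
The computation of $\int\Delta w\,X\cdot\nb w\,dx$ is valid for $w\in H^2$. It extends to the class in (a) by approximating $g$ in $H^1(\Gamma)$ and using \eqref{green}. Integrating in time proves (a).

A regular solution also satisfies $c^2w_1=g_t-R$ on $\Gamma$ and $E'=\la g_t-R,\nb_nw\ra+O(\cdot)$. Together with \eqref{rel}, these give \eqref{W1} and \eqref{W2}.

It remains to approximate the data by data of regular solutions. Replace $g$ and $R$ by smooth functions, and adjust $w(0)$ by a small $H^1$ function to keep $g(0)=w(0)|_\Gamma$. Extend $g$ to a smooth $G$, and subtract $(G,c^{-2}(G_t-R))$. We are left with $g=R=0$.

The generator $(w,w_1)\mapsto(c^2w_1,\Delta w)$ is skew-adjoint on $H^1_0\times L^2$, for a norm that is Lipschitz in $t$. Its domain $D=(H^2\cap H^1_0)\times H^1_0$ is fixed, and it is Lipschitz in $t$ as an operator on $D$. In this situation Kato's theorem \cite{K} gives a solution in $C([0,T];D)$, for initial values in $D$ and a source in $C([0,T];D)$. Such data are dense. By \eqref{W1} the approximations converge, and the limit does not depend on their choice.
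\end{proof}

\begin{lem}\label{ac}
Let $f\in L^1H^2$ with $f|_\Gamma\in H^1(\Sigma)$. Let $h(0)\in H^3$ and $h_1(0)\in H^2$ vanish on $\Gamma$, and assume $\Delta h(0)+f(0)=0$ there. Let $\mathcal I$ be the sum of these four norms. The problem
\begin{equation}\label{A}
h_t=c^2h_1,\qquad\p_th_1=\Delta h+f,\qquad h|_\Gamma=0
\end{equation}
has a unique solution in $L^\infty(H^3\times H^2)$. It is continuous in time, it satisfies $\Delta h+f=0$ on $\Gamma$, and
\begin{equation}\label{A1}
\|h\|_{L^\infty H^3}+\|h_1\|_{L^\infty H^2}\le C_0\mathcal I,\qquad|\p_t\nb_nh_1|_{L^1L^2}\le C_0\|f\|_{L^1H^2}+C_MT^{1/2}\mathcal I .
\end{equation}
If in addition $|n|_{L^\infty H^2}\le M$, then
\begin{equation}\label{hid}
|\nb^2h|_{L^2H^1(\Gamma)}+|\nb h_1|_{L^2H^1(\Gamma)}\le C_M\mathcal I .
\end{equation}
\end{lem}
\begin{proof}
Uniqueness follows from the basic energy estimate. We may assume $\mathcal I=1$.

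\textbf{Step 1: Existence.} With $(h,h_1)=\DI(w,w_1)$, problem \eqref{A} is equivalent to \eqref{W} with
\begin{equation}\label{RR}
R=[\Delta,c^2]h_1+\dot\Delta h,\qquad R'=\Delta f+\dot\Delta h_1,\qquad g=-f|_\Gamma .
\end{equation}
We have $\|R\|_1+\|\dot\Delta h_1\|_0\le C_M(\|w\|_1+\|w_1\|_0)$. Lemma \ref{wave} and a contraction argument give the solution and the first bound in \eqref{A1}. The second bound follows from \eqref{W1} and
\[
\p_t\nb_nh_1=\p_t\KK w_1=\nb_nw-\NN g+\KK R'+\dot\KK w_1 .
\]

\textbf{Step 2: Reduction to regular solutions.} It suffices to prove \eqref{hid} uniformly for regular approximations of $(w,w_1)$. We choose them so that the boundary values converge in $L^1H^{3/2}(\Gamma)$ too. We keep the notation $(h,h_1)=\DI(w,w_1)$, and now $h,h_1\in CH^3$. They satisfy $h_t=c^2h_1+r$ and $\p_th_1=\Delta h+r'$, where
\[
r=\DI\big(R-\dot\Delta h-[\Delta,c^2]h_1\big),\qquad r'=\DI(R'-\dot\Delta h_1)-\HH g .
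\]
So $\|r\|_{L^2H^3}+\|r'\|_{L^1H^2}\le C_M$. Hence, for every smooth time-independent matrix field $m$, the pair
\[
(Y,Y_1)=m^{ij}\nb_{ij}(h,h_1)
\]
solves a system \eqref{W} with $\mathcal B\le C_{M,m}$.

\textbf{Step 3: Identities on $\Gamma$.} Put $\alpha=\nb_nh$. From $\nb h=\alpha n$ and \eqref{geom} we get $\gamma^{ij}\nb_{ij}h=\alpha\kappa$ and
\begin{align*}
\nb_{ij}h&=\alpha\Pi_{ij}+n_i\delta_j\alpha+n_j\delta_i\alpha+n_in_j(w-\alpha\kappa),\\
\Delta_\Gamma\alpha&=\gamma^{ij}\nb_n\nb_{ij}h-\kappa n^in^j\nb_{ij}h+\alpha|\Pi|^2 .
\end{align*}
For the second identity, apply \eqref{geom} to $\nb h$ and contract with $n$. Since $H^{1/2}(\Gamma)\subset L^4$, these identities give
\begin{equation}\label{h1}
|\nb^2h|_1\le C_0|\gamma^{ij}\nb_n\nb_{ij}h|_0+C_0|g|_1+C_M .
\end{equation}
The right side is finite. Indeed $w\in H^2$, and
\[
\gamma^{ij}\nb_n\nb_{ij}h=\NN(\alpha\kappa)-[\NN,\gamma^{ij}]\nb_{ij}h+\gamma^{ij}\KK\nb_{ij}w\in L^2(\Gamma).
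\]
Thus $\Theta:=|\nb^2h|_{L^2H^1}$ is finite, and \eqref{rel} applies to $(Y,Y_1)$.

Every component of $\nb^3h$ with a tangential index is a component of $\delta\nb^2h$. The purely normal component is determined by these and by $\nb_nw$. Hence $|\nb_n\nb^2h|_{L^2(\Sigma)}\le C_0\Theta+C_M$.

\textbf{Step 4: Absorption.} Let $m$ be a mollification of $\gamma(0)$, and take $T$ so small that $|m-\gamma|\le\nu$ on $\Sigma$. On $\Gamma$ we have $Y=\alpha\kappa+(m-\gamma)^{ij}\nb_{ij}h$. So $|\delta Y|_{L^2(\Sigma)}\le C_0\nu\Theta+C_{M,\nu}$. By \eqref{h1} and \eqref{rel},
\[
\Theta\le C_0|\nb_nY|_{L^2(\Sigma)}+C_0\nu\Theta+C_{M,\nu}\le C_0\nu\Theta+C_{M,\nu},
\]
where $C_0$ is independent of $\nu$. Taking $\nu$ small bounds $\Theta$. Finally, \eqref{rel} with constant matrices $m$ bounds $\nb^2h_1$ in $L^2(\Sigma)$.
\end{proof}

We shall apply Lemma \ref{ac} with
\begin{equation}\label{f}
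f=\nb_iu^j\nb_ju^i-\dive F,\qquad h(0)=h_0,\qquad h_1(0)=-\dive v_0 .
\end{equation}
Its compatibility conditions are then those in \eqref{cc}. Lemma \ref{mag} and the inequality $|\nb u_t|_0^2\le C_0\|u_t\|_1\|u_t\|_2$ give
\begin{equation}\label{f1}
\|f\|_{L^1H^2}+|f|_{H^1(\Sigma)}\le C_MT^\theta,\qquad\text{and so}\qquad\mathcal I\le C_0 .
\end{equation}

\subsection{Estimates of the free surface}
Throughout this subsection $\ta$ is a positive function on $\Sigma$ with
\begin{equation}\label{hyp}
|1/\ta|_{L^\infty}+|\ta|_{3/2}+|\ta_t|_{1/2}\le C_0,\qquad|\ta|_{L^1H^2}+|\ta_{tt}|_{L^1L^2}\le C_MT^\theta .
\end{equation}
Let $\JJ_\nu=(1+\nu\Lambda)^{-1}$ for $0<\nu\le1$. Then
\begin{equation}\label{J}
\dot\JJ_\nu=-\nu\JJ_\nu\dot\Lambda\JJ_\nu,\qquad[\JJ_\nu,\ta]=-\nu\JJ_\nu[\Lambda,\ta]\JJ_\nu .
\end{equation}
The operators $\nu\JJ_\nu:H^{s-1}\to H^s$ are uniformly bounded and tend to zero strongly as $\nu\to0$. So the same is true of $\dot\JJ_\nu$ on $L^2$ and on $H^{1/2}$, and of $[\JJ_\nu,\ta]:L^2\to H^{1/2}$.

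\begin{lem}\label{bdy}
Let $0\le\ep\le1$, and suppose that
\begin{equation}\label{B}
\zeta_t=\Lambda\psi+f_1,\qquad\psi_t+\ta\zeta+\ep\Lambda^2\psi=f_2+\sqrt\ep f_3 .
\end{equation}
Assume that the two quantities
\begin{align*}
\mathcal U&=|\zeta|_{L^\infty L^2}+|\psi|_{L^\infty H^{1/2}}+\sqrt\ep|\psi|_{L^2H^{3/2}},\\
\mathcal S&=|\zeta(0)|_0+|\psi(0)|_{1/2}+|f_1|_{L^1L^2}+|f_2|_{L^1H^{1/2}}+|f_3|_{L^2H^{-1/2}}
\end{align*}
are finite. Then $(\zeta,\psi)\in C(L^2\times H^{1/2})$ and $\mathcal U\le C_0\mathcal S$.
\end{lem}
\begin{proof}
Call a term \emph{negligible} if its time integral is bounded by $C_0\mathcal U\mathcal S+C_MT^\theta\mathcal U^2$.

\textbf{Step 1: Weighted energies.} Let $W$ be a power of $\ta$, let $U=\ta W$, and set
\[
E_W=\la T_U\zeta,\zeta\ra+\la T_W\psi,\Lambda\psi\ra .
\]
We first compute formally. The terms of $E_W'$ that contain $\dot\Lambda$, $\p_t(dS)$ or $f_1,f_2,f_3$ are negligible. The terms coupling $\zeta$ and $\psi$ add up to
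\[
\big\la(T_U-U)\zeta-(T_W-W)(\ta\zeta),\Lambda\psi\big\ra+\big\la(T_U-U)\Lambda\psi-\ta\Lambda(T_W-W)\psi-\ta[\Lambda,W]\psi,\zeta\big\ra .
\]
By \eqref{P2} and Lemma \ref{comm}, this is at most $C_0(1+|\ta|_2)|\zeta|_0|\psi|_{1/2}$, which is negligible.

Lemma \ref{comm} with $m=W^{1/2}$ gives $\la Wy,\Lambda y\ra\ge C_0^{-1}|y|_{1/2}^2-C_0|y|_0^2$. Take $y=\Lambda\psi$, and use \eqref{P3} and Lemma \ref{comm} again:
\begin{align*}
\la T_W\Lambda^2\psi,\Lambda\psi\ra+\la\Lambda T_W\psi,\Lambda^2\psi\ra&=2\la Wy,\Lambda y\ra+O(|\psi|_{5/4}|\psi|_{3/2})\\
&\ge C_0^{-1}|\psi|_{3/2}^2-C_0|\psi|_{1/2}^2 .
\end{align*}
Therefore
\begin{equation}\label{EW}
E_W'+C_0^{-1}\ep|\psi|_{3/2}^2\le\la T_{U_t}\zeta,\zeta\ra+\la T_{W_t}\psi,\Lambda\psi\ra+\text{negligible terms}.
\end{equation}

\textbf{Step 2: Two choices of the weight.} For $W=1/\ta$ we have $U_t=0$. Put $E^\sharp=E_{1/\ta}$. Since $W_t\in L^4$, \eqref{P1} gives
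\begin{equation}\label{sharp}
(E^\sharp)'+C_0^{-1}\ep|\psi|_{3/2}^2\le C_0|\psi|_{3/4}|\psi|_{1/2}+\text{negligible terms}.
\end{equation}

For $W=\ta^{-1/2}$ we have $U_t=-\ta W_t$. Put $E^\flat=E_W-\la T_{W_t}\psi,\zeta\ra$. Modulo negligible terms,
\[
\frac d{dt}\la T_{W_t}\psi,\zeta\ra=\la T_{W_t}\psi,\Lambda\psi\ra-\la T_{W_t}(\ta\zeta),\zeta\ra+\la T_{W_{tt}}\psi,\zeta\ra+\la T_{W_t}(\sqrt\ep f_3-\ep\Lambda^2\psi),\zeta\ra .
\]
The first term cancels the second term on the right of \eqref{EW}. By \eqref{P4}, the second term cancels $\la T_{U_t}\zeta,\zeta\ra$ up to $C_0|\zeta|_0^2$. The third is negligible by \eqref{P1}, because $|W_{tt}|_0\le C_0(1+|\ta_{tt}|_0)$. Hence
\begin{equation}\label{flat}
(E^\flat)'+C_0^{-1}\ep|\psi|_{3/2}^2\le C_0\big(\sqrt\ep|\psi|_{3/2}+|f_3|_{-1/2}\big)\sqrt\ep|\zeta|_{3/4}+\text{negligible terms}.
\end{equation}

By \eqref{P1}, \eqref{P3} and interpolation, both energies are at most $C_0(|\zeta|_0^2+|\psi|_{1/2}^2)$ and at least
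\[
C_0^{-1}(|\zeta|_0^2+|\psi|_{1/2}^2)-C_0(|\zeta|_{-1/2}^2+|\psi|_{-1/2}^2).
\]
Integrating \eqref{B} in time gives $|\zeta|_{-1/2}+|\psi|_{-1/2}\le C_0\mathcal S+C_0T^{1/2}\mathcal U$.

\textbf{Step 3: The case $\ep>0$.} Continuity in time follows directly from \eqref{B}. Let $\nu=\ep^{2/3}$, and set
\[
(\zeta^\flat,\psi^\flat)=\JJ_\nu(\zeta,\psi),\qquad(\zeta^\sharp,\psi^\sharp)=(1-\JJ_\nu)(\zeta,\psi).
\]
By \eqref{J}, both pairs solve \eqref{B} with data and sources of size $C_0\mathcal S+C_MT\mathcal U$. Apply \eqref{flat} to the first pair and \eqref{sharp} to the second. The computations are justified, since $\zeta^\flat\in L^\infty H^1$ and $\psi\in L^2H^{3/2}$. The spectral theorem gives
\[
\sqrt\ep|\zeta^\flat|_{3/4}\le C_0|\zeta|_0,\qquad|\psi^\sharp|_{3/4}\le C_0\sqrt\ep|\psi|_{3/2}.
\]
So both right sides are negligible. Adding, we get $\mathcal U^2\le C_0\mathcal S^2+C_0\mathcal U\mathcal S+C_MT^\theta\mathcal U^2$, which proves the claim.

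\textbf{Step 4: The case $\ep=0$.} Now \eqref{flat} proves the estimate for solutions in $L^\infty(H^1\times H^{3/2})$. Apply it to $\JJ_\nu(\zeta,\psi)$ and to $(\JJ_\nu-\JJ_{\nu'})(\zeta,\psi)$. The commutators \eqref{J} tend to zero in $L^1$ by dominated convergence. So $\JJ_\nu(\zeta,\psi)$ converges in $C(L^2\times H^{1/2})$, and the estimate passes to the limit.
\end{proof}

We now derive \eqref{B} for a solution of the approximation system. The computation also covers $\ep=0$. Let
\[
\ell=\log\rho,\qquad\QQ=\gamma^{ij}\KK\nb_{ij}:H^s(\Omega)\to H^{s-3/2}(\Gamma)\quad(2\le s\le3),\qquad\tilde\kappa=\kappa-\QQ\ell .
\]
From $n_t=-n^k\delta v_k$ we get $\kappa_t=-n\cdot\Delta_\Gamma v-2\Pi^{ik}\delta_iv_k$. By \eqref{geom} and \eqref{green}, this equals $-\psi-\QQ\dive v+\Pi*\nb v$. Since $\dive v=-\ell_t$,
\begin{equation}\label{kt}
\tilde\kappa_t=-\psi-\dot\QQ\ell+\Pi*\nb v .
\end{equation}
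Next, $\gamma^{ij}\nb_{ij}h=-\ta\kappa$ on $\Gamma$, so
\[
\pi[\nb h]=\gamma^{ij}\NN\nb_{ij}h=-\NN(\ta\kappa)-[\NN,\gamma^{ij}]\nb_{ij}h .
\]
Apply $\pi$ to \eqref{app} and use \eqref{damp}. We find that $\zeta=-\Lambda\tilde\kappa$ and $\psi=\pi[v]$ satisfy \eqref{B} with
\begin{equation}\label{src}
\begin{aligned}
f_1&=-\dot\Lambda\tilde\kappa+\Lambda(\dot\QQ\ell+\Pi*\nb v),\qquad f_3=-\sqrt\ep\,\mathcal R\psi,\\
f_2&=\dot\pi[v]+\pi[F]+\ta\Lambda\QQ\ell-\ta\kappa+[\NN,\ta]\kappa+[\NN,\gamma^{ij}]\nb_{ij}h .
\end{aligned}
\end{equation}

\subsection{Closing the estimates}
\begin{prop}\label{apr}
Suppose that a solution of the approximation system has admissible data, lies in the class \eqref{class}, and satisfies $\psi\in L^2H^{3/2}$ and $\mathcal X(v,h)+|n|_{L^\infty H^2}\le M$. If $T$ is small in terms of $M_0$ and $M$, then
\[
\mathcal X(v,h)+|n|_{L^\infty H^2}+\|b\|_{L^\infty H^\sigma}+|1/\ta|_{L^\infty(\Sigma)}+\sqrt\ep|\psi|_{L^2H^{3/2}}\le C_0 ,
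\]
uniformly in $\ep$.
\end{prop}
\begin{proof}
The pair $(v,h)$ is a background, so Lemma \ref{mag} applies to $b$. Since $\dive Z=0$, the pair $(h,h_1)$ with $h_1=-\dive v$ solves \eqref{A} with \eqref{f}. Lemma \ref{ac} and \eqref{f1} give $\|h\|_3+\|h_1\|_2+\|h_t\|_2\le C_0$. Next,
\[
\p_t\curl v=\curl F+\nb v*\nb v,
\]
so $\|\curl v\|_2\le C_0$. Also $\|v\|_2\le\|v_0\|_2+T^{1/2}M\le C_0$.

We check \eqref{hyp}. Differentiating $\nb h=-\ta n$ gives
\begin{equation}\label{at}
\ta_t=-c^2\nb_nh_1-\ta\,n\cdot\nb_nv ,
\end{equation}
where $c$ is constant on $\Gamma$. Hence $|\ta|_{3/2}+|\ta_t|_{1/2}\le C_0$. By interpolation $|\ta-\ta_0|_{L^\infty}\le C_0T^{1/4}$, so $\ta$ is bounded below. The bounds \eqref{hid} and \eqref{A1} give $|\ta|_{L^2H^2}\le C_M$ and $|\ta_{tt}|_{L^1L^2}\le C_MT^\theta$.

By Lemma \ref{comm}, \eqref{mag2} and \eqref{hid}, the sources \eqref{src} satisfy $|f_1|_{L^1L^2}+|f_2|_{L^1H^{1/2}}\le C_MT^\theta$. By \eqref{damp} and interpolation, $|f_3|_{L^2H^{-1/2}}\le C_0T^{1/8}\mathcal U$. Lemma \ref{bdy} gives $\mathcal U\le C_0$.

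Lemma \ref{hodge} now gives $\|v\|_3\le C_0$. We also have $|\kappa|_1\le C_0(|\zeta|_0+\|\ell\|_3)$, so $|n|_2\le C_0$ by \eqref{geom}. Finally, \eqref{app} bounds $v_t$ in $L^\infty H^1\cap L^2H^2$.
\end{proof}

\section{Existence of solutions to the nonlinear approximation system}
\begin{prop}\label{ex}
For admissible data and $0<\ep\le1$, the approximation system has a solution on $[0,T_\ep]$, where $T_\ep>0$ depends only on $\ep$ and $M_0$. It lies in the class \eqref{class}, satisfies $\psi\in L^2H^{3/2}$ and $\mathcal X(v,h)<\infty$, and is admissible at each time.
\end{prop}
\begin{proof}
The backgrounds of size $M$ form a convex compact subset of $C([0,T];H^2\times H^2)$. We define a map $(u,\bar h)\mapsto(v,h)$ on this set. Here $T$ may be small in terms of $\ep$ as well.

\textbf{Step 1: The map.} Obtain $b$ and $F$ from Lemma \ref{mag}, and $(h,h_1)$ from Lemma \ref{ac} with \eqref{f}. Then solve
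\[
\psi_t+\ep(\Lambda^2+\mathcal R)\psi=\dot\pi[u]+\pi[F-\nb h],\qquad\psi(0)=\pi[v_0].
\]
The right side has norm at most $C_MT^\theta$ in $L^2H^{-1/2}$. The operator $\Lambda(t)^2-\Lambda(0)^2$ has norm at most $C_MT$ from $H^{3/2}$ to $H^{-1/2}$, and $\mathcal R$ is of lower order. Maximal regularity for the self-adjoint operator $\Lambda(0)^2$ and a Neumann series give a unique solution $\psi\in CH^{1/2}\cap L^2H^{3/2}$, with
\[
|\psi|_{L^\infty H^{1/2}}+\sqrt\ep|\psi|_{L^2H^{3/2}}\le C_0 .
\]
Finally set
\[
v=v_0+\int_0^t\big(F-\nb h+\ep\nb\HH\Lambda^{-1}\psi\big).
\]
Then $\|v\|_{L^\infty H^2}+\|v_t\|_{L^\infty H^1}+\|v_t\|_{L^2H^2}\le C_0$.

\textbf{Step 2: The map preserves the set.} By \eqref{A} and \eqref{damp},
\begin{equation}\label{cons}
\p_t(\dive v+h_1)=\dot\nb\cdot(v-u),\quad\p_t\curl v=\curl F+\dot\nb\times v,\quad\p_t(\pi[v]-\psi)=\dot\pi[v-u].
\end{equation}
By Lemma \ref{hodge}, $V=\DD v\in C\YY^2$ therefore solves a linear Volterra equation
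\[
V=V^*+\int_0^t\dot\DD\,\EE(v,V),\qquad\|V^*\|_{C\YY^3}\le C_0 .
\]
This equation is uniquely solvable both in $C\YY^2$ and in $C\YY^3$. So $V\in C\YY^3$ and $\|v\|_{CH^3}\le C_0$. We conclude that $\mathcal X(v,h)\le C_0$, and we choose $M$ equal to this constant.

\textbf{Step 3: The fixed point.} Suppose that a sequence of backgrounds converges. It then converges in $CH^s$ for every $s<3$. The corresponding $b,h,h_1,\psi,v$ are bounded. By Lemma \ref{ell}(c), each weak limit point solves the limiting linear problems, whose solutions are unique. So the map is continuous, and Schauder's theorem gives a fixed point. At the fixed point, \eqref{cons} gives $h_1=-\dive v$ and $\psi=\pi[v]$. Thus we have a solution of the approximation system.

\textbf{Step 4: The surface.} By \eqref{geom}, $\Pi=L\tilde\kappa+\Pi^*$, where $L=-\delta(1-\Delta_\Gamma)^{-1}\delta$ is bounded on $L^2$ and on $H^1$, and $\Pi^*\in CH^1$. So \eqref{kt} is a linear ordinary differential equation for $\tilde\kappa$, well posed in both spaces. Its initial value is in $H^1$ and its source is in $L^1H^1$. Hence $\tilde\kappa\in CH^1$ and $n\in CH^2$.

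The conditions \eqref{cc} hold at each time by Lemmas \ref{mag} and \ref{ac}. By \eqref{at} and interpolation, $\ta$ stays positive.
\end{proof}

\section{Local well-posedness of the original system}
\subsection{Existence}
Take $M$ to be twice the constant in Proposition \ref{apr}, and let $T=T(M_0)$ be the corresponding time. By a continuity argument and repeated use of Proposition \ref{ex}, the approximate solutions extend to $[0,T]$ with bounds independent of $\ep$. In particular $\|Z\|_{L^2H^2}\le C_0\sqrt\ep$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $CH^s$ for all $s<3$, with $s<\sigma$ in the case of $b$. The limit solves \eqref{sys} and inherits the bounds.

The limit is a background with $n\in L^\infty H^2$. So the linear lemmas and the derivation of \eqref{B} apply to it, with $\ep=0$. Lemmas \ref{mag}, \ref{ac} and \ref{bdy} show that $b$, $(h,\dive v)$ and $(\zeta,\psi)$ are continuous in time in their top norms. The vorticity equation gives $\curl v\in CH^2$. Lemma \ref{hodge} and \eqref{geom} then give \eqref{class}, and the solution is admissible at each time. By \eqref{hid} and \eqref{at}, we also have $\ta_t\in L^2H^1(\Gamma)$.

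\subsection{Uniqueness}
Let primes refer to a second solution with the same data, in the uniqueness class. Lemma \ref{mag} applies to it. It is enough to show that the two solutions agree for a short time. Constants may depend on both solutions.

Let $\xi=\eta'-\eta$ and $z=\xi\cdot n$. For any quantity $f$, define Alinhac's good unknown \cite{A} by $\hat f=f'-f-\xi\cdot\nb f$. Since $\nb'_i=\nb_i-\nb_i'\xi^k\nb_k$, we have the exact identities
\begin{equation}\label{hat}
\begin{gathered}
\widehat{\nb_if}=\nb_i'\hat f-\xi^k\nb'_i\xi^l\,\nb_{kl}f,\qquad\widehat{f_t}=\hat f_t+\hat v\cdot\nb f,\\
\widehat{fg}=\hat fg+f\hat g+(f'-f)(g'-g).
\end{gathered}
\end{equation}
Put
\[
D^2=\int_\Omega\big(|\xi|^2+|\hat v|^2+c^{-2}\hat h^2\big)dx'+\int_\Gamma\ta z^2\,dS' .
\]
Then $\|v'-v\|_0+\|h'-h\|_0\le CD$. Interpolation with the $H^3$ bounds gives
\begin{equation}\label{int}
\|\xi\|_{L^3}+|\hat v|_0\le CD^{5/6},\qquad\|\p\xi\|_{L^\infty}\le CD^{1/6},\qquad\big\||\xi||\p\xi|\big\|_{L^3}\le CD .
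\end{equation}

\textbf{Step 1: The fluid.} By \eqref{hat} and \eqref{int}, the functions $\hat v_t+\nb'\hat h-\hat F$ and $\hat h_t+c^2\dive'\hat v$ are $O(D)$ in $L^2$. On $\Gamma$,
\[
\hat h=\ta z,\qquad z_t=\hat v\cdot n+z\,n\cdot\nb_nv .
\]
In the energy identity, replacing $\hat v\cdot n'$ by $\hat v\cdot n$ costs $C|z|_0|\hat v|_0|n'-n|_{L^\infty}\le CD^2$. Hence
\begin{equation}\label{D}
\frac d{dt}D^2\le CD^2+\|\hat F\|_0^2+C\int_\Gamma|\ta_t|z^2\,dS .
\end{equation}

\textbf{Step 2: The magnetic field.} Put $D_1=(1+\|b\|_3)D$. Recall that $\nb b$ and $\nb'b'$ are bounded and that $\|\nb\phi\|_1\le C\|b\|_3$. By \eqref{hat}, \eqref{int} and $L^{6/5}\subset H^{-1}$,
\[
\hat b_t-\Delta'\hat b+\nb'\hat\phi=G+O(|\hat b|),\qquad\|G\|_{H^{-1}}\le CD_1,\qquad\hat b|_\Gamma=-z\nb_nb .
\]
Thus $|\hat b|_0\le CD$. In case (S) we also have $\|\dive'\hat b\|_0\le CD_1$.

On $[0,t]$, solve the backward problem $-\varphi_t-\Delta'\varphi+\nb'\varpi=\hat b$ with $\varphi|_\Gamma=0$ and $\varphi(t)=0$. Here $\varpi=0$ in case (D), and $\dive'\varphi=0$ in case (S). Maximal regularity, as in Lemma \ref{mag}, gives
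\[
\|\varphi\|_{L^2H^2}+\|\varpi\|_{L^2H^1}+t^{-1/2}\|\varphi\|_{L^2L^2}\le C\|\hat b\|_{L^2L^2}.
\]
Test the equation for $\hat b$ with $\varphi$. The integrations by parts leave the terms $\int\varpi\dive'\hat b\,dx'$ and $\int_\Gamma\hat b\cdot(\varpi n'-\nb'_{n'}\varphi)dS'$. For small $t$ we obtain
\begin{equation}\label{b0}
\int_0^t\|\hat b\|_0^2\le C\int_0^tD_1^2 .
\end{equation}

Next let $\mathsf d$ be a smooth function comparable to the distance to $\Gamma$. Put $y=\mathsf d\curl'\hat b$ and $\chi=-(\Delta_D')^{-1}y$. Then $\mathsf d\chi\in H^2_0$, and
\[
\Delta'(\mathsf d\chi)=-\mathsf dy+r,\qquad\|r\|_1\le C\|\chi\|_2\le C\|y\|_0 .
\]
Test the equation for $\hat b$ with $\curl'(\mathsf d\chi)\in H^1_0$. The multiplier drops out. The time derivative gives $\frac12\frac d{dt}\int|\nb'\chi|^2dx'$, up to $O\big((\|\hat b\|_0+\|y\|_0)\|\chi\|_1\big)$. The diffusion term gives
\[
-\int\curl'\hat b\cdot\Delta'(\mathsf d\chi)\,dx'=\int|y|^2dx'+O\big((\|\hat b\|_0+|\hat b|_0)\|r\|_1\big).
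\]
Gronwall's inequality and \eqref{b0} now yield $\int_0^t\|y\|_0^2\le C\int_0^tD_1^2$.

Since $|b|\le C\mathsf d$, the identities \eqref{hat} give $\|\hat F\|_0\le C(\|y\|_0+\|\hat b\|_0+D_1)$. Therefore
\[
\int_0^t\|\hat F\|_0^2\le C\int_0^tD_1^2 .
\]

\textbf{Step 3: Conclusion.} We argue as in Yudovich's uniqueness proof. On $\Gamma$ we have $|\ta_t|_{L^p}\le C\sqrt p\,|\ta_t|_1$, and $z$ is bounded. So the last term of \eqref{D} is at most $C\sqrt p\,|\ta_t|_1D^{2-2/p}$. Choose $p=\log(e^2+1/D)$. Then
\[
D^2(t)\le C\int_0^t\big(1+\|b\|_3^2+|\ta_t|_1\big)D^2\sqrt{\log(e^2+1/D)} .
\]
Osgood's lemma gives $D=0$, and \eqref{b0} gives $b'=b$.

\subsection{Continuous dependence}
Suppose that admissible data of size $M_0$, indexed by $k$, converge. By compactness and uniqueness, the solutions converge in every norm weaker than those of \eqref{class}. Let
\[
\mathfrak d=\limsup_{k\to\infty}\ \sup_{[0,T]}\big(\|v^k-v\|_3+\|h^k-h\|_3+|n^k-n|_2\big).
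\]
Write $X^k\approx X$ if the upper limit of the norm of $X^k-X$ is at most $C_0T^\theta\mathfrak d$. For example, $\eta^k\approx\eta$ in $CH^3$. We show that $\mathfrak d\le C_0T^\theta\mathfrak d$.

\emph{Magnetic field.} We have $A_0^k\to A_0$ in $\mathcal L(\mathbb D,\mathbb H)$. So $\beta^{0,k}\to\beta^0$ in $CH^{\sigma-2}$, and in $H^2$ for each $t>0$, with the common bound \eqref{heat}. The equation for $\beta^*$ gives $\beta^{*,k}\approx\beta^*$ in the norms of \eqref{beta}. The proof of Lemma \ref{mag} then gives $b^k\approx b$ in $CH^\sigma$ and $F^k\approx F$ in $L^1H^3$. It also gives $f^k\approx f$ in the norms of \eqref{f1}. For the last claim, note that $\nb v_t^k\to\nb v_t$ in $L^2(\Sigma)$ by interpolation. Consequently $\curl v^k\approx\curl v$ in $CH^2$.

\emph{Pressure.} The sources \eqref{RR} are Lipschitz functions of $(\eta,v,h)\in H^3$ and of $f$. So $R^k\approx R$ in $L^2H^1$ and $(R')^k\approx R'$ in $L^1L^2$. Let $(w^\nu,w_1^\nu)$ be regular approximations of $(w,w_1)$. They solve the $k$-th system \eqref{W} with the additional sources $(c^2-c_k^2)w_1^\nu$ and $(\Delta-\Delta^k)w^\nu$, which tend to zero for fixed $\nu$. Apply \eqref{W1} to $(w^k-w^\nu,w_1^k-w_1^\nu)$. Letting $k\to\infty$ and then $\nu\to0$, we get $(h^k,h_1^k)\approx(h,h_1)$ in $C(H^3\times H^2)$.

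\emph{Surface.} By \eqref{hid} and interpolation, $\ta^k,n^k$ converge in $L^2H^{7/4}(\Gamma)$, and $\kappa^k,\nb^2h^k$ converge in $L^2H^{3/4}(\Gamma)$. So Lemma \ref{comm} and \eqref{src} give $(f_1^k,f_2^k)\approx(f_1,f_2)$ in $L^1(L^2\times H^{1/2})$.

Fix $\nu$. The functions $\JJ_\nu^k(\zeta^k,\psi^k)$ converge strongly, as do the commutator terms \eqref{J}, because these operators are smoothing. Apply Lemma \ref{bdy} to $(1-\JJ^k_\nu)(\zeta^k,\psi^k)$. Its norm in $C(L^2\times H^{1/2})$ has upper limit at most $o(1)+C_0T^\theta\mathfrak d$, where $o(1)\to0$ as $\nu\to0$. Hence $(\zeta^k,\psi^k)\approx(\zeta,\psi)$.

Lemma \ref{hodge} and \eqref{geom} now give $v^k\approx v$ in $CH^3$ and $n^k\approx n$ in $CH^2$. Thus $\mathfrak d\le C_0T^\theta\mathfrak d$, and $\mathfrak d=0$ after decreasing $T(M_0)$. Theorem \ref{T1} is proved.\qed

\section{Sharpness and the divergence constraint}
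In this section $\Omega$ is the layer, $\eta_0=\mathrm{Id}$ and $v_0=0$.

\subsection{Proof of Theorem \ref{T2}}
Write $x=y_3$. Choose smooth functions $h_0(x)$ and $B(x)$ such that
\[
h_0=x-\frac{x^2}{2\bar\rho},\quad B=x\quad\text{near }x=0,\qquad\qquad h_0=1-x,\quad B=0\quad\text{near }x=1 .
\]
Let $\vartheta$ be smooth, with $0\le\vartheta\le1$, $\vartheta=0$ on $[0,\frac12]$ and $\vartheta=1$ on $[1,\infty)$. Let $\chi$ be a smooth cutoff, equal to $1$ near $0$ and to $0$ near $1$. Put $\ell_k=e^{-k^3}$ and
\[
B^k(x)=B(x)+\frac{\chi(x)}k\int_0^x(x-s)\vartheta(s/\ell_k)\,ds,\qquad b_0=Be_1,\qquad b_0^k=B^ke_1 .
\]
These data are smooth and solenoidal. They satisfy \eqref{cc}, because $B^k=B$ near $\Gamma$. The functions $\vartheta(\cdot/\ell)$ are bounded in $H^{1/2}(0,1)$, since the $\dot H^{1/2}$ seminorm is scale invariant in one dimension. Hence $b_0^k\to b_0$ in $H^{5/2}$.

Consider the maximal solutions given by Theorem \ref{T1} with $\sigma=3$. By uniqueness they depend only on $(t,x)$. The equations then give $v^k\parallel e_3$, $b^k\parallel e_1$, $\nb\phi^k=0$ and $\dive b^k=0$.

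If the theorem fails for this sequence, there are $M,\tau>0$ and infinitely many $k$ such that $\|v^k\|_3+\|h^k\|_3\le M$ on the part of the lifespan contained in $[0,\tau]$. Take $T\le\tau$ small in terms of $M$. Up to time $T$, the functions $J$ and $\ta$ are bounded below and $n$ is constant. By Lemma \ref{mag}, $\|b^k\|_3$ remains bounded for each fixed $k$. So the lifespan contains $[0,T]$.

Now use Lemma \ref{mag} with $\sigma=9/4$, for which the constants do not depend on $k$. It bounds $F^k$ in $L^1H^3$. Hence $(w,w_1)=\Delta(h^k,-\dive v^k)$ solves \eqref{W} and \eqref{RR} with $\mathcal B\le C_M$. The boundary value is $g=-\bar\rho^{-1}|\nb_3b_1^k|^2$, because $\nb v^k=0$ on $\Gamma$. Moreover $\delta g=0$. So \eqref{W2} gives $|g_t|_{L^2(\Sigma)}\le C_M$.

In one dimension $H^2\subset C^1$, so \eqref{mag2} gives $\nb_3b^k_1\ge1/2$ at $x=0$ for small $T$. It follows that $\nb_3\beta_1^k(\cdot,0)$ is bounded in $L^2(0,T)$. On the fields under consideration, $A_0$ is the Dirichlet operator $\p_x^2$. By \eqref{beta},
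\[
q^k(t):=\p_xe^{t\p_x^2}(B^k)''\big|_{x=0}
\]
is bounded in $L^2(0,T)$ uniformly in $k$.

On the other hand, $(B^k)''$ is uniformly bounded and equals $k^{-1}\vartheta(x/\ell_k)$ on a fixed neighbourhood of $0$. The method of images gives
\[
q^k(t)\ge\frac1k\int_{\ell_k}^\infty\frac{s\,e^{-s^2/4t}}{2\sqrt\pi\,t^{3/2}}\,ds-C=\frac{e^{-\ell_k^2/4t}}{k\sqrt{\pi t}}-C .
\]
The first term on the right has squared $L^2(0,T)$ norm at least $C^{-1}k^{-2}\log(T/\ell_k^2)$, which tends to infinity. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{T3}}
Let $h_0(y_3)$ be smooth, equal to $y_3$ near $0$ and to $1-y_3$ near $1$. Take a nonzero function $0\le\omega\in C_c^\infty(0,1)$, and set
\[
\Psi_0=\omega(y_3)\sin y_1,\qquad b_0=(\p_3\Psi_0,0,-\p_1\Psi_0).
\]
Near each component of $\Gamma$, these are the data of the exact solution $v=\mp te_3$, $h=h_0$, $b=0$. So they are compatible to all orders.

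By uniqueness, the solution of (D) is independent of $y_2$, has $v_2=b_2=0$, and is invariant under reflection in $y_1=0$. For a short time $\eta(t,\cdot)$ is an embedding. We pass to Eulerian variables $(x_1,x_3)\in\T\times\R$ and extend $u$ and $B$ by zero. The extended $B$ is Lipschitz in $x$, with $B_1$ odd and $B_3$ even in $x_1$.

Suppose that $\dive b=0$ on a time interval $[0,\tau]$. Then the extended $B$ is solenoidal. So
\[
\Psi=-\int_0^{x_1}B_3(t,s,x_3)\,ds
\]
is periodic and odd in $x_1$, and $B=(\p_3\Psi,0,-\p_1\Psi)$. Each of the two components of the exterior meets $\{x_1=0\}$, so $\Psi=0$ outside the fluid.

Inside the fluid, the induction equation says that $\Psi_t+u\cdot\nb\Psi-\Delta\Psi$ has zero gradient. Being odd in $x_1$, it vanishes. Both $\Psi$ and $\nb\Psi$ vanish on the free surface. Hence
\[
\Psi_t+u\cdot\nb\Psi=\Delta\Psi\qquad\text{on all of }(0,\tau)\times\T\times\R,
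\]
with a bounded drift $u$.

In the strip $0<x_1<\pi$, the function $\Psi$ vanishes on the sides, and its initial value is nonnegative and not identically zero. The strong maximum principle gives $\Psi>0$ throughout the strip for $t>0$. This contradicts $\Psi=0$ outside the fluid.

Finally, a solution of \eqref{MHD}--\eqref{BC} in the uniqueness class would coincide with the solution of (D), so none exists.\qed

\end{document}
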